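\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\bz}{\mathbf z}
\newcommand{\dr}{\mathfrak d}
\newcommand{\sM}{\sqrt M}
\newcommand{\s}[1]{\mathsf{#1}}
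\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The Euler--VFP system with large ill-prepared data]
{Global low Mach number limit of the compressible
Euler--Vlasov--Fokker--Planck system with large ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Ni and Zhang justified the low Mach number limit of the
Euler--Vlasov--Fokker--Planck system in $\R^3$, globally in time, for small and
well-prepared data. We remove both assumptions. For arbitrary $H^3$ data, the
compressible solutions are global and uniformly bounded at small Mach number $\e$
if and only if the incompressible solution is global and bounded. The solenoidal
velocity then converges in $H^2$ at the rate $O(\e)$, uniformly in time, and the
particle distribution converges in the same topology. Global existence persists when
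the acoustic part of the data is as large as $c(\e|\log\e|)^{-1/2}$. The rate
$O(\e)$ is optimal. The admissible size is optimal up to the logarithm, since norm
inflation occurs at every size much larger than $\e^{-1/2}$. The proof uses normal
forms to remove the action of sound waves on the vorticity and on the particles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
We consider an inviscid compressible fluid in $\R^3$ that exchanges momentum with
Brownian particles. At Mach number $\e$, the density $\rho(t,x)$, the velocity
$u(t,x)$ and the particle distribution $F(t,x,v)$ solve the
Euler--Vlasov--Fokker--Planck (Euler--VFP) system \cite{CG,LNZ}
\begin{equation}\label{orig}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\e^{-2}\nabla P(\rho)
   =\int_{\R^3}(v-u)F\,{\rm d}v,\\
&\partial_tF+v\cdot\nabla F=\nabla_v\cdot[(v-u)F+\nabla_vF].
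\end{aligned}\right.
\end{equation}
Here $\nabla=\nabla_x$ and $P(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. The law
$P=\rho^\gamma$ of \cite{LNZ} reduces to this one with Mach number $\e/\sqrt\gamma$.

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, write $\rho=1+\e q$ and $F=M+\sM f$, and set
\[
\A=\nabla_v+\tfrac v2,\quad \A^*=-\nabla_v+\tfrac v2,\quad \N=\A^*\cdot\A,\quad
\langle g\rangle=\int_{\R^3}g\sM\,{\rm d}v,\quad a=\langle f\rangle,\quad b=\langle vf\rangle .
\]
Then $-\N$ is the linearized Fokker--Planck operator, and \eqref{orig} becomes
\begin{equation}\label{C}
\left\{\begin{aligned}
&\partial_tq+\e^{-1}\dv(\rho u)=0,\\
&\partial_tu+u\cdot\nabla u+\e^{-1}\rho^{\gamma-2}\nabla q=\dr/\rho,\qquad \dr:=b-u-au,\\
&\partial_tf+v\cdot\nabla f+\N f=u\cdot\A^*(\sM+f).
\end{aligned}\right.
\end{equation}
We suppress the dependence of $(q,u,f)$ on $\e$, and mark with a bar the quantities
belonging to the incompressible system
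\begin{equation}\label{I}
\left\{\begin{aligned}
&\partial_t\bar u+\bar u\cdot\nabla\bar u+\nabla\pi=\bar\dr:=\bar b-\bar u-\bar a\bar u,
  \qquad\dv\bar u=0,\\
&\partial_t\bar f+v\cdot\nabla\bar f+\N\bar f=\bar u\cdot\A^*(\sM+\bar f).
\end{aligned}\right.
\end{equation}

\subsection{Previous literature}
Small global solutions were constructed by Carrillo, Duan and Moussa \cite{CDM} for
\eqref{I}, and by Duan and Liu \cite{DL} for the compressible model at fixed Mach
number. Li and Shou \cite{LS} recently treated small data in critical Besov spaces,
also at fixed Mach number.

The closest work is that of Li, Ni and Zhang \cite{LNZ}. They proved global bounds for
\eqref{C}, uniform in $\e$, for data that are small in $H^3$. If the data are also within
$O(\e)$ in $H^2$ of $(\e\pi_0,\bar u_0,\bar f_0)$, they obtained an $O(\e)$ error in
$H^2$ for all time. Their pressure estimates use the decay of the limit solution with
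$L^1$ data. An analogous result for a two-phase model, again with small well-prepared
data, is in \cite{LNZZ}.

More is known without particles. For the Euler equations on bounded time intervals, see
Klainerman and Majda \cite{KM} for well-prepared data and Ukai \cite{U} for ill-prepared
data. Cheng \cite{Ch} showed by time averaging that the solenoidal velocity converges at
the rate $O(\e)$ even for ill-prepared data. Dutrifoy and Hmidi \cite{DH} used dispersion
in two dimensions to admit data whose norms grow as $\e\to0$. For the Navier--Stokes
equations, Danchin \cite{Da} and Fujii \cite{Fu} proved that a global incompressible
solution gives rise to global compressible solutions with large ill-prepared data. Their
arguments use parabolic smoothing of the velocity, which \eqref{C} lacks.

\subsection{Main results}
Let $\QQ=\nabla\Delta^{-1}\dv$ and $\PP={\rm Id}-\QQ$. Functions of $(x,v)$ are regarded
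as functions of $x$ with values in $L^2_v$. Thus $\|f\|_{H^k}$ is the $L^2_v(H^k_x)$ norm
and $\|f\|_{L^\infty}$ is the $L^\infty_x(L^2_v)$ norm. A \emph{strong solution} on
$[0,T)$ belongs to $C([0,T);H^3)$ and satisfies $\A f\in L^2_{\rm loc}([0,T);H^3)$ and,
for \eqref{C}, $\rho>0$. Put $\bD(u,f)=\A f-u\sM$ and
\[
\|(u,f)\|_{X^k(I)}=\|(u,f)\|_{L^\infty(I;H^k)}+\|\nabla(u,f)\|_{L^2(I;H^{k-1})}
+\|\bD(u,f)\|_{L^2(I;H^k)}.
\]
By \eqref{coer} below, this is the usual energy--dissipation norm. In particular, the
theorem of \cite{CDM} says that data of \eqref{I} which are small in $H^3$, with
$\bar F_0\ge0$, generate global solutions in $X^3(\R_+)$.

We measure the data of \eqref{C}, which may depend on $\e$, by
\begin{align*}
K&=1+\|(q_0,\QQ u_0)\|_{H^3}, &
\eta&=\|(\PP u_0-\bar u_0,f_0-\bar f_0)\|_{H^2},\\
K_0&=\|(q_0,\QQ u_0)\|_{H^2}, &
\lambda&=\big\|\min\{1,\e|\nabla|^{-1}\}(q_0,\QQ u_0,\QQ b_0)\big\|_{L^2}.
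\end{align*}
For fixed data $\lambda\to0$ as $\e\to0$, and always
$\lambda\le\e\|(q_0,\QQ u_0,\QQ b_0)\|_{\dot H^{-1}}$.

\begin{thm}[Existence and error estimates for large ill-prepared data]\label{Th1}
For every $R\ge1$ there are $c,C>0$, depending only on $R$ and $\gamma$, with the
following property. Let $0<T\le\infty$ and $0<\e\le\frac12$. Let $(\bar u,\bar f)$ be a
strong solution of \eqref{I} with $\|(\bar u,\bar f)\|_{X^3([0,T))}\le R$. Suppose that
$(q_0,u_0,f_0)\in H^3$ and
\begin{equation}\label{hyp}
\|(\PP u_0,f_0)\|_{H^3}\le R,\qquad \eta\le c,\qquad K\le c\,(\e|\log\e|)^{-1/2}.
\end{equation}
Then \eqref{C} has a unique strong solution on $[0,T)$, and on this interval
\begin{gather}
\|q\|_{L^\infty H^3}+\|\nabla q\|_{L^2H^2}+\|(u,f)\|_{X^3}\le CK,\label{Ta}\\
\|(q,\QQ u)\|_{L^2W^{1,\infty}}\le CK\sqrt{\e|\log\e|},\label{Tb}\\
\|\PP u-\bar u\|_{L^\infty H^2}+\|\nabla(\PP u-\bar u,f-\bar f)\|_{L^2H^1}
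   \le C(\eta+\e K^2),\label{Tc}\\
\|f-\bar f\|_{L^\infty H^2}\le C\big(\eta+\e K^2+\lambda
   +K_0\min\{\sqrt\e,\ \e\|\A\bar f_0\|_{H^2}\}\big).\label{Td}
\end{gather}
The value $\|\A\bar f_0\|_{H^2}=\infty$ is allowed. Moreover, with $C_K$ depending also
on an upper bound for $K$,
\begin{equation}\label{Te}
\|(q,\QQ u)\|_{L^\infty H^2}\le C_K(K_0+\lambda+\e).
\end{equation}
\end{thm}

\begin{rem}
If $(\PP u_0,f_0)$ is small in $H^3$ and $F_0\ge0$, we may take $T=\infty$ and $\eta=0$
by \cite{CDM}. This gives global solutions, unconditionally, for acoustic data of any size
up to $c(\e|\log\e|)^{-1/2}$. In \cite{LNZ} this size is a small constant for existence,
and $O(\e)$ for convergence.
\end{rem}

\begin{rem}
The preparation hypothesis of \cite{LNZ} forces $\pi_0\in H^2$, and hence
$\QQ\bar b_0\in\dot H^{-1}$. It therefore gives $\eta+K_0+\lambda=O(\e)$. In that case
\eqref{Tc}--\eqref{Te} recover the bound
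$\|(q,u-\bar u,f-\bar f)\|_{L^\infty H^2}=O(\e)$, with no smallness or $L^1$ assumption.
\end{rem}

For fixed data, the hypothesis on the limit solution can be reduced to a necessary one.

\begin{thm}[Global low Mach number limit]\label{Th2}
Let $(q_0,u_0,f_0)\in H^3$ be independent of $\e$, with $M+\sM f_0\ge0$. The following
are equivalent.
\begin{enumerate}
\item[(i)] The solution $(\bar u,\bar f)$ of \eqref{I} with data $(\PP u_0,f_0)$ is global
and bounded in $H^3$.
\item[(ii)] For all small $\e$, the solution of \eqref{C} is global and bounded in $H^3$,
uniformly in $t$ and $\e$.
\end{enumerate}
In this case $\|(q,\QQ u)\|_{L^2(\R_+;W^{1,\infty})}=O(\sqrt{\e|\log\e|})$ and
\[
\sup_{t\ge0}\|\PP u-\bar u\|_{H^2}=O(\e),\qquad \sup_{t\ge0}\|f-\bar f\|_{H^2}\to0 .
\]
The last quantity is $O(\e)$ if $(q_0,\QQ u_0,\QQ b_0)\in\dot H^{-1}$ and $\A f_0\in H^2$.
\end{thm}

Thus $\PP u$ and $f$ converge strongly, globally in space and uniformly down to $t=0$,
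without any filtering of sound waves.

\begin{thm}[Optimality]\label{Th3}
{\rm(i)} Let $(q_0,u_0,f_0)\in H^3$ be independent of $\e$, and let
$(\bar u_0,\bar f_0)=(\PP u_0,f_0)$. If $(q_0,\QQ u_0)\ne0$, there is $\tau>0$ such that
\[
\liminf_{\e\to0}\e^{-1}\|(f-\bar f)(\e\tau)\|_{L^2}>0 .
\]
The same holds for $\PP u-\bar u$ if $\PP(\curl u_0\times\QQ u_0+a_0\QQ u_0)\ne0$.

{\rm(ii)} Suppose that $K_\e\sqrt\e\to\infty$. For small $\e$ there are
$(q_0,u_0)\in C_c^\infty$ with $\PP u_0=0$ and $\|(q_0,u_0)\|_{H^3}\le K_\e$, such that
the solution of \eqref{C} with $f_0=0$, of lifespan $T_\e$, satisfies
\[
\sup_{t<\min\{1,T_\e\}}\frac{\|(q,u,f)(t)\|_{H^3}}{\|(q_0,u_0)\|_{H^3}}\to\infty
\qquad\text{as }\e\to0 .
\]
\end{thm}

\begin{rem}
By (ii), the bound \eqref{Ta} fails above the size $\e^{-1/2}$, even for the limit
solution $(\bar u,\bar f)=0$. We do not know whether the logarithm in \eqref{hyp} is
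needed, and we do not prove that the solutions in (ii) blow up.
\end{rem}

\subsection{Strategies in the proofs}
The $H^3$ energy is controlled by the $L^2$ norm in time of
$\|(q,u)\|_{W^{1,\infty}}+\|f\|_{L^\infty}$. For the acoustic part, this norm is small by
the logarithmic Strichartz estimate of Joly, M\'etivier and Rauch \cite{JMR}. The main
task is to keep $(\PP u,f)$ close to $(\bar u,\bar f)$. Its equations contain
$w=\QQ u$, which is large and whose highest derivatives are beyond the Strichartz
estimate.

We introduce the velocity $\beta$ that sound induces in the particles,
$\partial_t\beta+\beta=\QQ(\rho u)$. Conservation of mass gives $\nabla\beta=O(\e K)$,
with a gain of one derivative, and $w=\partial_t\beta$ up to a small error. Terms
containing $w$ can therefore be integrated by parts in time. This is the principle of
normal forms \cite{Sh} and of Cheng's averaging \cite{Ch}. Here it would lose derivatives
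in both $v$ and $x$, and three devices prevent this.
\begin{itemize}
\item The kinetic normal form is applied only to Hermite modes of degree at most $1/\e$.
The other modes are absorbed by the Fokker--Planck dissipation. Both parts cost
$\sqrt\e K$.
\item A paraproduct separates the transport by $w$, which is kept, from the terms in
which derivatives fall on $w$, which are removed.
\item The velocity $\PP u$ is compared with the pull-back of $\bar u$ by
$x\mapsto x-\beta$, in the spirit of the Lagrangian mean of Andrews and McIntyre
\cite{AM}.
\end{itemize}
No estimate of $\pi$ and no decay rate is needed. Theorem \ref{Th2} requires in addition
that bounded solutions of \eqref{I} have finite total dissipation. We prove this analogue
of a Navier--Stokes result of \cite{GIP} by an entropy and rigidity argument.

\subsection{Outline of this paper}
Section 2 collects the tools. Section 3 contains the energy and acoustic estimates, and
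Section 4 treats bounded solutions of \eqref{I}. Theorems \ref{Th1} and \ref{Th2} are
proved in Section 5, and Theorem \ref{Th3} in Section 6.

\section{Preliminaries}

\subsection{Notations}
We write $(\cdot,\cdot)_{H^k}$ for the scalar product of $H^k$, and sum over repeated
indices. On a given time interval we put
\[
[\phi]_k=\|\phi\|_{L^2H^k}+\|\phi\|_{L^\infty H^k}.
\]
Constants implicit in $\lesssim$ never depend on $\e$ or on the time interval.

We use the standard local theory. Both systems are locally well posed for $H^3$ data of
any size, with $\rho_0>0$ in the case of \eqref{C}. A solution continues as long as its
$H^3$ norm and $\|1/\rho\|_{L^\infty}$ stay bounded, and $F\ge0$ is propagated. This
follows from the usual iteration for the Euler equations \cite{Ma}, as in \cite{CDM,DL}.
Indeed, the drag is of order zero, and for given $u$ the kinetic equation is linear, with
$\ddt\|f\|_{H^3}^2+\|\A f\|_{H^3}^2\lesssim\|u\|_{H^3}^2(1+\|f\|_{H^3}^2)$.
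Energy estimates at the $H^3$ level are justified by Friedrichs mollification in $x$.

\subsection{Macro-micro decomposition}
The operator $\N$ has the Hermite functions as eigenfunctions, with eigenvalues
$0,1,2,\dots$. We have $\A\sM=0$, $v=\A+\A^*$ and $[\A_i,\A_j^*]=\delta_{ij}$. Let
$H^k_\pm$ have the norm $\|(1+\N)^{\pm1/2}g\|_{H^k}$. Then $\A$, $\A^*$ and $v$ map
$H^k_+$ to $H^k$, and $H^k$ to $H^k_-$.

For $n\ge1$ let $\cR_n$ be the spectral projection onto $\{\N\le n\}$. The macroscopic
part of $g$ is $\cR_1g=(\langle g\rangle+\langle vg\rangle\cdot v)\sM$, and the microscopic
part is $g^\perp=g-\cR_1g$. Since $\A g=\langle vg\rangle\sM+\A g^\perp$ is an orthogonal
sum, for every vector $Z$ we have
\begin{equation}\label{coer}
|\bD(Z,g)|_{L^2_v}^2=|\langle vg\rangle-Z|^2+|\A g^\perp|_{L^2_v}^2,\qquad
|(1-\cR_n)g|_{L^2_v}\le n^{-1/2}|\bD(Z,g)|_{L^2_v}.
\end{equation}
Also $\|g\|_{H^k_+}\lesssim\|(Z,g)\|_{H^k}+\|\bD(Z,g)\|_{H^k}$. The next lemma is the
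moment estimate of \cite{CDM}, with a source.

\begin{lem}\label{Lhyp}
There is a quadratic functional $\mathcal I$, with
$|\mathcal I[g]|\lesssim\|g\|_{H^1}^2$, such that for any vector field $Z$ the equation
$\partial_tg+v\cdot\nabla g+\A^*\cdot\bD(Z,g)=S$ implies
\[
\ddt\mathcal I[g]+\|\nabla(Z,g)\|_{L^2}^2\lesssim\|\bD(Z,g)\|_{H^1}^2+\|S\|_{L^2_-}^2 .
\]
\end{lem}

\begin{proof}
Denote the right-hand side by $\mu^2$. Let $a,b$ be the moments of $g$, and let
$\Gamma_{ij}=\langle(v_iv_j-\delta_{ij})g\rangle$. By \eqref{coer},
$\|\Gamma\|_{H^1}\lesssim\mu$. Taking moments of the equation shows that
\[
\partial_ta+\dv b,\qquad\partial_tb+\nabla a,\qquad
\partial_t\Gamma_{ij}+\partial_ib_j+\partial_jb_i
\]
are $O(\mu)$ in $L^2$. Hence
\[
\ddt\int(b\cdot\nabla a+\Gamma_{ij}\partial_ib_j)\,{\rm d}x+\|\nabla(a,b)\|_{L^2}^2
\lesssim\mu^2+\mu\|\nabla(a,b)\|_{L^2},
\]
because the two terms $\pm\|\dv b\|_{L^2}^2$ cancel. Finally,
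$\|\nabla(Z,g)\|_{L^2}\lesssim\|\nabla(a,b)\|_{L^2}+\mu$.
\end{proof}

\subsection{Some useful lemmas}
We use the following standard inequalities, often without mention. Here $0\le k\le3$,
$1\le|\alpha|\le3$, the functions lie in $L^2$, and one factor may be $L^2_v$-valued:
\begin{gather}
\|\phi\|_{L^\infty}^2\lesssim\|\nabla\phi\|_{L^2}\|\nabla^2\phi\|_{L^2},\qquad
\|\phi\psi\|_{H^k}\lesssim\|\nabla\phi\|_{H^{\max\{1,k-1\}}}\|\psi\|_{H^k},\label{prod}\\
\begin{aligned}
\|\nabla^k(\phi\psi)\|_{L^2}&\lesssim\|\phi\|_{L^\infty}\|\nabla^k\psi\|_{L^2}
   +\|\psi\|_{L^\infty}\|\nabla^k\phi\|_{L^2},\\
\|[\partial^\alpha,\phi]\psi\|_{L^2}&\lesssim
   \|\nabla\phi\|_{L^\infty}\|\nabla^{|\alpha|-1}\psi\|_{L^2}
   +\|\psi\|_{L^\infty}\|\nabla^{|\alpha|}\phi\|_{L^2}.
\end{aligned}\label{moser}
\end{gather}

Let $(\Delta_i)_{i\ge-1}$ be an inhomogeneous Littlewood--Paley decomposition. We split
$y\phi=T_y\phi+\Pi(\phi,y)$, where
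\[
T_y\phi=\sum_{l\ge i+4}\Delta_iy\,\Delta_l\phi,\qquad
\Pi(\phi,y)=\sum_{l\le i+3}\Delta_iy\,\Delta_l\phi .
\]
For real $y$ the paraproduct satisfies \cite[Chapters 5 and 6]{Me}
\begin{equation}\label{para}
\begin{gathered}
\|T_y\phi\|_{H^k}\lesssim\|y\|_{L^\infty}\|\phi\|_{H^k},\qquad
\|[\partial^\alpha,T_y]\phi\|_{L^2}\lesssim\|\nabla y\|_{L^\infty}\|\phi\|_{H^{|\alpha|-1}},\\
\|(T_y-T_y^*)\nabla\phi\|_{L^2}\lesssim\|y\|_{W^{1,\infty}}\|\phi\|_{L^2}.
\end{gathered}
\end{equation}

\begin{lem}\label{LPi}
For $s\in\{0,1,2\}$, $j\in\{1,2\}$ and $\phi$ with values in a Hilbert space,
\[
\|\Pi(\phi,y)\|_{H^{s+j}}\lesssim\|\phi\|_{H^s}\|\nabla y\|_{H^{1+j}} .
\]
\end{lem}

\begin{proof}
The term with index $i$ has spectrum in a ball of radius $C2^i$. For $i\ge0$, Bernstein's
inequality bounds its $L^2$ norm by $C2^{(2-s)i}\|\phi\|_{H^s}\|\Delta_iy\|_{L^2}$. For
$i=-1$ use $\|\Delta_{-1}y\|_{L^\infty}\lesssim\|\nabla y\|_{L^2}$. Since $s+j>0$, these
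terms can be summed in $H^{s+j}$.
\end{proof}

Let $\cW(r,u)=(\dv u,\nabla r)$. The next lemma rests on the truncated endpoint estimate
of \cite{JMR}, whose short proof we include.

\begin{lem}\label{LStr}
Let $0<\e\le\frac12$. If $W=(r,w)$, with $w=\QQ w$, solves
$\partial_tW+\e^{-1}\cW W=N$ on $[0,T']$, then
\[
\|W\|_{L^2L^\infty}\lesssim\sqrt{\e|\log\e|}\,
\big(\|\nabla W(0)\|_{L^2}+\|\nabla W\|_{L^2H^1}+\|\nabla N\|_{L^2L^2}\big).
\]
\end{lem}

\begin{proof}
Let $J=\chi(\e|\nabla|)$, where $\chi\in C_c^\infty$ is real and equals $1$ near $0$. Then
$\|(1-J)W\|_{L^\infty}\lesssim\sqrt\e\|\nabla^2W\|_{L^2}$.

The kernel of $|\nabla|^{-2}\cos(s|\nabla|)$ is $\mathbf 1_{|x|>|s|}/(4\pi|x|)$. Hence the
$L^1\to L^\infty$ norm of $J^2|\nabla|^{-2}\cos(t|\nabla|/\e)$ is at most
$C\min\{\e^{-1},\e/|t|\}$, whose integral over $[-2,2]$ is $O(\e|\log\e|)$. A product of
two cosines, or of two sines, is a combination of cosines. So the $TT^*$ argument and
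Schur's test show that $J|\nabla|^{-1}\cos(t|\nabla|/\e)$ and
$J|\nabla|^{-1}\sin(t|\nabla|/\e)$ map $L^2$ to $L^2(0,1;L^\infty)$ with norm
$O(\sqrt{\e|\log\e|})$. On $I_n=[n,n+1]\cap[0,T']$, Duhamel's formula now gives
\[
\|JW\|_{L^2(I_n;L^\infty)}\lesssim\sqrt{\e|\log\e|}\,
\big(\|\nabla W(n)\|_{L^2}+\|\nabla N\|_{L^2(I_n;L^2)}\big).
\]
For $n\ge1$, unitarity gives
$\|\nabla W(n)\|_{L^2}\lesssim\|\nabla(W,N)\|_{L^2(I_{n-1};L^2)}$. Square and sum in $n$.
\end{proof}

\section{Uniform a priori estimates}

Let the hypotheses of Theorem \ref{Th1} hold, and let $(q,u,f)$ be a strong solution on
$[0,T']$ with $T'<T$. Set
\[
\theta=\tfrac{\gamma-1}2,\quad\rho^\theta=1+\theta\e r,\quad V=\PP u,\quad w=\QQ u,\quad
\Lambda=\|(r,w)\|_{W^{1,\infty}}+\|V\|_{W^{1,\infty}}+\|f\|_{L^\infty}.
\]
By \eqref{prod}, $\|\bar u\|_{L^2W^{1,\infty}}+\|\bar f\|_{L^2L^\infty}\le C_*R$ for an
absolute constant $C_*$. We assume a priori that
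\begin{equation}\label{boot}
\e\|q\|_{L^\infty(0,T';H^3)}\le c_0,\qquad\|\Lambda\|_{L^2(0,T')}\le C_*R+2,
\end{equation}
where $c_0=c_0(\gamma)$ is small. Then $\frac12\le\rho\le\frac32$. The functions $q$, $r$
and $\e^{-1}(\rho^{-1}-1)$ have comparable norms in $W^{1,\infty}$ and in $H^k$, and so
do their gradients in $H^{k-1}$, for $1\le k\le3$.

In this section and in Section 5, implicit constants may depend on $R$ and $\gamma$. They
do not depend on $K$ or $c$, except where stated. We may assume $\e K^2\le1$.

The pair $U=(r,u)$ solves
\begin{equation}\label{sym}
\partial_tU+\e^{-1}\cW U=N:=-B_j(U)\partial_jU+(0,\dr/\rho).
\end{equation}
Here $B_j(U)\partial_jU=(u\cdot\nabla r+\theta r\dv u,\ u\cdot\nabla u+\theta r\nabla r)$,
and the matrices $B_j(U)$ are symmetric and linear in $U$.

\subsection{Energy and dispersion}

\begin{lem}\label{LE}
The estimates \eqref{Ta} and \eqref{Tb} hold on $[0,T']$, and
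$\|\dr\|_{L^2H^3}+\|N\|_{L^2H^2}\lesssim K$.
\end{lem}

\begin{proof}
Write $D=\bD(u,f)$, $\cE=\|(U,f)\|_{H^3}$ and $\cD=\|\nabla(U,f)\|_{H^2}+\|D\|_{H^3}$.
Below, $C_0$ depends only on $\gamma$. We have
\begin{equation}\label{struct}
\partial_tf+v\cdot\nabla f=-\A^*\cdot(D-uf),\qquad \dr=\langle D-uf\rangle .
\end{equation}
By \eqref{moser}, $\|uf\|_{H^3}\le C_0\Lambda\cE$ and
$\|\dr\|_{H^3}+\|N\|_{H^2}\le C_0(\|D\|_{H^3}+\Lambda\cE)$. Since $\cW$ is skew-adjoint,
\begin{align*}
\frac12\ddt\cE^2+\|D\|_{H^3}^2
&=(uf,D)_{H^3}-(B_j(U)\partial_jU,U)_{H^3}+((\rho^{-1}-1)\dr,u)_{H^3}\\
&\le C_0(c_0\cD^2+\Lambda\cE\cD+\Lambda^2\cE^2).
\end{align*}
In the last scalar product we bounded the undifferentiated part by
$C_0\Lambda\|\dr\|_{L^2}\cE$, and the rest by $C_0c_0\|\dr\|_{H^3}\cD$.
Lemma \ref{Lhyp} and \eqref{sym} give
\begin{align*}
\ddt\sum_{|\alpha|\le2}\mathcal I[\partial^\alpha f]+\|\nabla(u,f)\|_{H^2}^2
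 &\le C_0(\|D\|_{H^3}^2+\Lambda^2\cE^2),\\
\e\ddt(u,\nabla r)_{H^2}+\tfrac12\|\nabla r\|_{H^2}^2
 &\le C_0(\|\nabla u\|_{H^2}^2+\|N\|_{H^2}^2).
\end{align*}
Add the three inequalities with weights $1\gg\tau_1\gg\tau_2$, and take $c_0\ll\tau_2$.
We obtain a functional $\tilde\cE\sim\cE^2$ and a constant $c_1>0$ with
$\ddt\tilde\cE+c_1\cD^2\le C_0\Lambda^2\tilde\cE$. Gronwall's lemma and \eqref{boot} give
$\|\cE\|_{L^\infty}+\|\cD\|_{L^2}\lesssim K$. This proves every claim but \eqref{Tb}.
For that one, apply $\QQ$ to the velocity equation in \eqref{sym}, and use
Lemma \ref{LStr} for $(r,w)$ and its first derivatives.
\end{proof}

\subsection{The particle velocity induced by sound}
Define
\begin{equation}\label{beta}
m=\QQ(\rho u),\qquad\beta(t)=\int_0^te^{s-t}m(s)\,{\rm d}s,\qquad
\zeta=w-\partial_t\beta=\beta-\e\QQ(qu).
\end{equation}

\begin{lem}\label{Lbeta}
We have
\[
[\nabla\beta]_3\lesssim\e K,\qquad[\e qu]_3+[\nabla\zeta]_2\lesssim\e K^2,\qquad
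\|\beta\|_{L^\infty L^2}\lesssim\lambda+\e K^2 .
\]
\end{lem}

\begin{proof}
The bound on $qu$ follows from \eqref{prod} and \eqref{Ta}, so only $\beta$ has to be
estimated. It is a gradient, and $\dv m=-\e\partial_tq$ gives
\begin{equation}\label{divb}
\dv\beta(t)=-\e\Big(q(t)-e^{-t}q_0-\int_0^te^{s-t}q(s)\,{\rm d}s\Big).
\end{equation}
Hence $\|\nabla\beta\|_{L^\infty H^3}+\|\nabla^2\beta\|_{L^2H^2}\lesssim\e K$. It remains
to treat the frequencies $|\xi|\le1$, to which all norms below refer.

Put $\omega=|\xi|/\e$ and $\kappa=\min\{1,\omega\}$. Let $\s m,\s b,\s n_0$ be the Fourier
transforms of $|\nabla|^{-1}\dv$ applied to $\rho u$, $b$ and $(a-\e q)u$, and let
$\s d=\s b-\s m$. The mass and momentum equations of the two phases read
\begin{equation}\label{ode}
\hat q'=-\omega\s m,\quad \s m'=\omega\hat q+\s d-\s n_0+|\xi|\s t_1,\quad
\hat a'=-|\xi|\s b,\quad \s b'=|\xi|\hat a-\s d+\s n_0+|\xi|\s t_2 .
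\end{equation}
Here $\s t_1$ comes from $\rho u\otimes u$ and $\e^{-2}(P(\rho)-P(1)-\e q)=O(q^2)$, and
$\s t_2$ comes from the moment $\Gamma$ of $f$. Let $\s t_0=-\e\s d$ and
$\s t=(\s t_0,\s t_1,\s t_2)$. By Lemma \ref{LE}, \eqref{coer} and \eqref{boot},
\begin{equation}\label{src}
\|(\s d,\s n_0,\s t,|\xi|\hat a,|\xi|\hat q)\|_{L^2_{t,\xi}}\lesssim K,\qquad
|\s n_0|\lesssim K^2 .
\end{equation}
With $\s p=\hat q+\e\hat a$ and $\s n=\s n_0+|\xi|\hat a$, we get
\[
\s p'=-(1+\e^2)\omega\s m+|\xi|\s t_0,\quad
\s m'=\omega\s p+\s d-\s n+|\xi|\s t_1,\quad
\s b'=-\s d+\s n+|\xi|\s t_2 .
\]
Let $E_0=(1+\e^2)^{-1}|\s p|^2+|\s m|^2+|\s b|^2$ and
$E_1=\kappa^2\omega^{-1}{\rm Re}\,[\bar{\s p}(2\s d+\s m)]$. Since
$\kappa^2/\omega\le\kappa$,
\begin{align*}
E_0'+2|\s d|^2&\lesssim|\s n||\s d|+|\xi||\s t|E_0^{1/2},\\
E_1'+\kappa^2(|\s p|^2+|\s m|^2)&\lesssim\kappa(|\s d|+|\s n|+|\xi||\s t|)E_0^{1/2}.
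\end{align*}
For a small constant $\tau>0$, the function $E=E_0+\tau E_1\sim E_0$ therefore satisfies
\begin{equation}\label{lyap}
E'+c_1\kappa^2E\lesssim|\s n|^2+|\xi|^2\kappa^{-2}|\s t|^2 .
\end{equation}

Let $\s y=|\hat q|+|\s m|+|\s b|$. Using \eqref{beta} when $\omega\le1$ and \eqref{divb}
when $\omega\ge1$, we find
\begin{equation}\label{bpt}
|\hat\beta(t)|\lesssim\frac\kappa\omega
\Big(\s y(t)+e^{-t}\s y(0)+\int_0^te^{s-t}\s y(s)\,{\rm d}s\Big).
\end{equation}
Integrate \eqref{lyap} in $t$ and $\xi$. Since $\e\kappa\le|\xi|\le\kappa$, \eqref{src}
gives $\|\kappa\s y\|_{L^2_{t,\xi}}\lesssim K$. As $|\xi|\kappa/\omega=\e\kappa$,
\eqref{bpt} yields $\||\xi|\hat\beta\|_{L^2_{t,\xi}}\lesssim\e K$.

Next, $\s s=\hat a-\e\hat q$ satisfies $\s s'=-|\xi|\s d$. Hence
$(|\s s|^2)'\le2|\xi||\s s||\s d|$, and $\s s^*=\sup_t|\s s|$ has $L^2_\xi$ norm $O(K)$
by \eqref{src}. We have $|\s n|\lesssim K^2+|\xi|\s s^*+\e|\xi||\hat q|$, so \eqref{lyap}
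gives
\[
\frac\kappa\omega\sup_tE^{1/2}\lesssim\frac\kappa\omega E(0)^{1/2}
+\frac{\e K^2}{|\xi|}+\e\s s^*+\e\|(|\xi|\hat q,\s t)\|_{L^2_t}.
\]
Now $\kappa/\omega=\min\{1,\e/|\xi|\}$, the function $|\xi|^{-1}$ is square integrable on
the unit ball, and $(1+\e^2)\hat q=\s p-\e\s s$. Therefore
\begin{equation}\label{low}
\big\|\min\{1,\e/|\xi|\}\sup_t\s y\big\|_{L^2(|\xi|\le1)}\lesssim\lambda+\e K^2 .
\end{equation}
With \eqref{bpt}, this proves the last claim.
\end{proof}

The following lemma is not needed for the existence proof.

\begin{lem}\label{Lac}
The estimate \eqref{Te} holds on $[0,T']$.
\end{lem}

\begin{proof}
In this proof constants may depend on $K$. As in \cite{KM}, we estimate
$\dot U=\partial_tU$. It solves
\[
\partial_t\dot U+\e^{-1}\cW\dot U+B_j(U)\partial_j\dot U+(0,\dot u)
=-B_j(\dot U)\partial_jU
+\Big(0,\ \frac{(\e q-a)\dot u+\dot b-\dot au}{\rho}-\frac{\e\dot q\,\dr}{\rho^2}\Big).
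\]
The moment equations give $\|(\dot a,\dot b)\|_{H^2}\lesssim\cD$. So the right-hand side
has $H^1$ norm at most $C\cD(1+\|\dot U\|_{H^1})$. Using also
$\int|\nabla U||\dot U|^2\lesssim\cD\|\dot U\|_{L^2}\|\nabla\dot U\|_{L^2}$, we obtain
\begin{align*}
\tfrac12\ddt\|\dot U\|_{H^1}^2+\|\dot u\|_{H^1}^2
 &\le C\cD(1+\|\dot U\|_{H^1})(\|\dot u\|_{H^1}+\|\nabla\dot r\|_{L^2}),\\
\e\ddt(\dot u,\nabla\dot r)_{L^2}+\tfrac12\|\nabla\dot r\|_{L^2}^2
 &\le C\|\dot u\|_{H^1}^2+C\cD^2(1+\|\dot U\|_{H^1}^2).
\end{align*}
Add a small multiple of the second inequality to the first. Gronwall's lemma gives
$\|\dot U\|_{L^\infty H^1}\lesssim1+K_0/\e$. By \eqref{sym},
$\|\nabla(q,w)\|_{L^\infty H^1}\lesssim K_0+\e$.

Since $m-w=O(\e)$ in $L^2$, it remains to bound $(\hat q,\s m)$ for $|\xi|\le1$. For
$|\xi|\le\e$ use \eqref{low}. For $\e\le|\xi|\le1$ put $\s F=\s b-\s n_0+|\xi|\s t_1$ and
$\s q=\hat q+\s F/\omega$. Then
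\[
\s q'=-\omega\s m+\s F'/\omega,\qquad\s m'=\omega\s q-\s m,
\]
and the propagator of this system is $O(e^{-t/2})$ uniformly for $\omega\ge1$. We have
$|\s n_0'|+\|\s t_1'\|_{L^2_\xi}\lesssim1+\|\dot U\|_{L^2}$. With \eqref{ode} and
\eqref{low}, this gives
$\|(\s F,\s F')/\omega\|_{L^\infty_tL^2_\xi}\lesssim K_0+\lambda+\e$. Duhamel's formula
finishes the proof.
\end{proof}

\section{Dissipation of bounded solutions of the incompressible Euler--VFP system}

\begin{prop}\label{Pdiss}
Let $(\bar u,\bar f)$ be a global strong solution of \eqref{I} that is bounded in $H^3$,
with $M+\sM\bar f_0\ge0$. Then $\|(\bar u,\bar f)\|_{X^3(\R_+)}<\infty$.
\end{prop}

\begin{proof}
We drop the bars, and let constants depend on the $H^3$ bound. Put $G=\bD(u,f)-uf$ and
$h=1+f/\sM\ge0$. The identities \eqref{struct} hold.

\emph{Step 1: entropy.} For $\delta>0$ let
$\Phi_\delta(h)=(h+\delta)\log\frac{h+\delta}{1+\delta}-(h-1)$. Then
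$0\le\Phi_\delta\le(h-1)^2$, and $\Phi_\delta''=(h+\delta)^{-1}$ is bounded. We may
therefore test the kinetic equation with $\sM\Phi_\delta'(h)$, which gives
\[
\ddt\Big(\frac12\|u\|_{L^2}^2+\iint M\Phi_\delta(h)\Big)
=-\iint\frac{(G-\delta u\sM)\cdot G}{h+\delta}
\le-\frac12\iint\frac{|G|^2}{h+\delta}+\frac\delta2\|u\|_{L^2}^2 .
\]
Integrate over a bounded time interval, let $\delta\to0$, and then let the interval grow.
We get $\int_0^\infty\iint|G|^2/h<\infty$.

\emph{Step 2: decay.} Translate the solution by arbitrary points $(t_l,x_l)$ with
$t_l\to\infty$. The field $u$ and each Hermite coefficient of $f$ are bounded in $H^3$,
with time derivatives bounded in $H^2$. So they are Lipschitz in $(t,x)$. Along a
subsequence their translates converge locally uniformly, and the translates of $(u,f)$
converge weakly-$*$ to some $(u_*,f_*)\in L^\infty(\R;H^3)$.

The translates of $h$ are bounded in $L^1_{\rm loc}$. By Step 1, those of $G$ tend to $0$
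in $L^1_{\rm loc}$. Hence
\[
\A f_*=u_*(\sM+f_*),\qquad\partial_tf_*+v\cdot\nabla f_*=0 .
\]
By the first identity, $\|\nabla_vf_*(t)\|_{L^2}$ is bounded in $t$. By the second, it
equals $\|(\nabla_v-t\nabla_x)f_*(0)\|_{L^2}$. Thus $\nabla_xf_*=0$, so $f_*=0$, and then
$u_*=0$. As the points were arbitrary,
$\|u(t)\|_{L^\infty}+\|\cR_nf(t)\|_{L^\infty}\to0$ for each $n$. By interpolation,
$\|u(t)\|_{L^3}+\|\nabla u(t)\|_{L^\infty}\to0$ as well.

\emph{Step 3: energy.} Let $\cD=\|\nabla(u,f)\|_{H^2}+\|\bD(u,f)\|_{H^3}$. As in
Lemma \ref{LE}, the $H^3$ identity and Lemma \ref{Lhyp} give a functional
$\tilde\cE\ge0$ with
\[
\ddt\tilde\cE+c_1\cD^2\lesssim\|\nabla u\|_{L^\infty}\cD^2+\|uf\|_{H^3}^2 .
\]
Split $f=\cR_nf+(1-\cR_n)f$. By \eqref{moser} and \eqref{coer},
\[
\|uf\|_{H^3}\lesssim\big(\|u\|_{L^3}+\|u\|_{L^\infty}+\|\cR_nf\|_{L^\infty}+n^{-1/2}\big)\cD .
\]
Fix $n$ large. For large $t$ the right-hand side of the energy inequality is then
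absorbed, and so $\cD\in L^2(\R_+)$.
\end{proof}

\section{Low Mach number limit of the compressible Euler--VFP system}

We return to the setting of Section 3.

\subsection{A linear estimate in the presence of large sound waves}
Consider pairs $\bz=(Z,g)$ with $\dv Z=0$. On such pairs the adjoint of $\bD$ is
$\bD^*G=(-\PP\langle G\rangle,\A^*\cdot G)$. Define
\[
\bL_0\bz=\partial_t\bz+(0,v\cdot\nabla g)+\bD^*\bD\bz,\qquad
\bL\bz=\bL_0\bz+(\PP(\curl Z\times u),0)-\bD^*(ug).
\]
Applying $\PP$ to the velocity equation in \eqref{C}, we get
\begin{equation}\label{slow}
\bL(V,f)=\bD^*(w\sM)+\big(\PP((\rho^{-1}-1)\dr),0\big).
\end{equation}

Let $I=[t_0,t_1]\subset[0,T']$ and $k\in\{2,3\}$. We measure a source $\mathbf s=(h,S)$ by
\[
\|\mathbf s\|_{Y^k(I)}=\|h\|_{L^2H^{k-1}}+\|S\|_{L^2H^{k-1}_-}
+\sup\Big\{\int_I|(\mathbf s,\bz)_{H^k}|\,{\rm d}t:\ \dv Z=0,\ \|\bz\|_{X^k(I)}\le1\Big\}.
\]
From the definitions,
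\begin{equation}\label{Y}
\begin{gathered}
\|(\PP h,0)\|_{Y^k}\lesssim\|h\|_{L^1H^k\cap L^2H^k},\qquad
\|\bD^*G\|_{Y^k}\lesssim\|G\|_{L^2H^k},\\
\|(0,\dv G)\|_{Y^k}\lesssim\|G\|_{L^2H^{k+1}_-}.
\end{gathered}
\end{equation}
For the last bound, integrate by parts in the undifferentiated term and use
$\|\nabla g\|_{L^2H^{k-1}_+}\lesssim\|\bz\|_{X^k}$. If $\bL_0\bz=(h,S)$, the $H^k$ energy
identity and Lemma \ref{Lhyp} give
\begin{equation}\label{basic}
\|\bz\|_{X^k}^2\lesssim\|\bz(t_0)\|_{H^k}^2+\int_I|(\bL_0\bz,\bz)_{H^k}|\,{\rm d}t
+\|S\|_{L^2H^{k-1}_-}^2 .
\end{equation}
For vector-valued $\Phi$ we have $\N\A^*\cdot\Phi=\A^*\cdot(\N+1)\Phi$ and
$\langle\A(\A^*\cdot\Phi)\rangle=\langle\Phi\rangle=\langle(\N+1)\Phi\rangle$. Hence
\[
\bL_0\bD^*\Phi=\bD^*\big[(\partial_t+\N+1)\Phi+\PP\langle\Phi\rangle\sM\big]
+\big(0,\dv(v\,\A^*\cdot\Phi)\big),
\]
and \eqref{Y} gives
\begin{equation}\label{LD}
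\|\bL_0\bD^*\Phi-\bD^*(\partial_t+\N)\Phi\|_{Y^k}\lesssim\|\Phi\|_{L^2H^{k+1}_+}.
\end{equation}

The point of the next estimate is that its constant does not depend on $K$.

\begin{prop}\label{Plin}
Let $\bz=(Z,g)\in C(I;H^3)\cap X^3(I)$ with $\dv Z=0$. If $k=3$, assume that $Z=V$. Set
$\Lambda_2=\Lambda+\|\nabla V\|_{H^2}$ and $\Lambda_3=\Lambda+\|g\|_{L^\infty}$. There is
$\delta_0=\delta_0(R,\gamma)>0$ such that, if
$\delta:=\|\Lambda_k\|_{L^2(I)}+\sqrt\e K\le\delta_0$, then
\[
\|\bz\|_{X^k(I)}\lesssim\|\bz(t_0)\|_{H^k}+\|\bL\bz\|_{Y^k(I)} .
\]
\end{prop}

\begin{proof}
Write $\cX=\|\bz\|_{X^k(I)}$ and $\cF=\|\bL\bz\|_{Y^k(I)}$.

\emph{Step 1: the transport terms.} Let $\cV_j=V_j+T_{w_j}$ and
\[
(\cT Z)_i=\cV_j(\partial_jZ_i-\partial_iZ_j),\qquad
\Pi_\times(Z,y)_i=\Pi(\partial_jZ_i-\partial_iZ_j,y_j).
\]
Then $ug=\cV g+\Pi(g,w)$ and $\curl Z\times u=\cT Z+\Pi_\times(Z,w)$. We claim that
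\begin{equation}\label{tr}
\|\cV g\|_{H^k}+\|\cT Z\|_{H^{k-1}}\lesssim\Lambda_k\|\bz\|_{H^k},\qquad
|(\cT Z,Z)_{H^k}|\lesssim\Lambda_k\|Z\|_{H^k}\|\nabla Z\|_{H^{k-1}} .
\end{equation}
For the part $T_w$ we use \eqref{para}. For the part $V$ we use \eqref{prod} if $k=2$, and
\eqref{moser} with $Z=V$ if $k=3$. This gives the first bound. It also gives
$\|[\partial^\alpha,\cV_j]\nabla Z\|_{L^2}\lesssim\Lambda_k\|Z\|_{H^k}$ for
$1\le|\alpha|\le k$. For $\phi=\partial^\alpha Z$, integration by parts shows that
\[
|(\cV_j\partial_j\phi_i,\phi_i)_{L^2}|+|(\cV_j\partial_i\phi_j,\phi_i)_{L^2}|
\lesssim\Lambda\|\phi\|_{L^2}^2 .
\]
Here the first term uses the adjoint estimate in \eqref{para}, and the second uses
$\dv\phi=0$. Finally
$|(\cT Z,Z)_{L^2}|\lesssim\Lambda\|\nabla Z\|_{L^2}\|Z\|_{L^2}$. This proves \eqref{tr}.

\emph{Step 2: the normal form.} Let $\cR=\cR_{1/\e}$. It maps $H^k_-$ to $H^k$, and $H^k$
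to $H^k_+$, with norm $O(\e^{-1/2})$. Set
\[
\Phi=\Pi(\cR g,\beta),\qquad z=\PP\Pi_\times(Z,\beta),\qquad
\bz'=(Z',g')=\bz-\bD^*\Phi+(z,0).
\]
Lemma \ref{LPi}, with $(s,j)=(k-1,2)$, and Lemma \ref{Lbeta} give
\begin{equation}\label{cor}
[\Phi]_{k+1}+[z]_{k+1}+\|\Phi\|_{L^2H^{k+1}_+}\lesssim\e K\cX .
\end{equation}
Since $\Phi=\cR\Phi$, both $\|\A^*\cdot\Phi\|_{L^\infty H^k}$ and
$\|\A(\A^*\cdot\Phi)\|_{L^2H^k}$ are $O(\sqrt\e K\cX)$. Hence
\begin{equation}\label{close}
\|\bz'-\bz\|_{X^k}\lesssim\delta\cX .
\end{equation}
We now use $w=\partial_t\beta+\zeta$, the identity
$\bL_0(z,0)=(\partial_tz,0)-\bD^*(z\sM)$, and \eqref{LD}, \eqref{cor}. They give
\begin{equation}\label{neweq}
\bL_0\bz'=\bL\bz+\bD^*(\cV g+G)+(\PP(h-\cT Z),0)+\mathbf s,\qquad
\|\mathbf s\|_{Y^k}\lesssim\e K\cX,
\end{equation}
where
\begin{align*}
G&=\Pi((1-\cR)g,w)+\Pi(\cR g,\zeta)-\Pi(\cR(\partial_t+\N)g,\beta),\\
h&=\Pi_\times(\partial_tZ,\beta)-\Pi_\times(Z,\zeta).
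\end{align*}

\emph{Step 3: the remainders.} Write $\bL\bz=(h_0,S_0)$. Then
\[
(\partial_t+\N)g=S_0-v\cdot\nabla g+\A^*\cdot(Z\sM+ug),\qquad
\partial_tZ=h_0+\PP\big(\langle\bD\bz-ug\rangle-\curl Z\times u\big).
\]
Since $k-2\le1$, it follows that
\[
\|(\partial_t+\N)g\|_{H^{k-2}_-}\lesssim(1+\Lambda)\cX+\|S_0\|_{H^{k-1}_-},\qquad
\|\partial_tZ\|_{L^2H^{k-1}}\lesssim K\cX+\cF .
\]
Apply Lemma \ref{LPi} with $(s,j)=(k-1,1)$ to the terms containing $w$ or $\zeta$, and
with $(s,j)=(k-2,2)$ to those containing $\beta$. By \eqref{coer}, \eqref{Ta} and
Lemma \ref{Lbeta},
\begin{align*}
\|G\|_{L^2H^k}&\lesssim\sqrt\e K\cX+\e K^2\cX+\e^{-1/2}\e K(\cX+\cF),\\
\|h\|_{L^1H^k\cap L^2H^k}&\lesssim\e K(K\cX+\cF)+\e K^2\cX .
\end{align*}
With \eqref{Y}, \eqref{tr} and \eqref{neweq}, this shows that
$\|\bL_0\bz'+(\PP\cT Z,0)\|_{Y^k}\lesssim\delta\cX+\cF$. By \eqref{tr} and \eqref{cor},
\[
\int_I|(\cT Z,Z')_{H^k}|\,{\rm d}t\lesssim
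\int_I\big(|(\cT Z,Z)_{H^k}|+\|\cT Z\|_{H^{k-1}}\|Z'-Z\|_{H^{k+1}}\big){\rm d}t
\lesssim\delta\cX^2 .
\]
Now \eqref{basic} for $\bz'$ and \eqref{close} give
$\cX^2\lesssim\|\bz(t_0)\|_{H^k}^2+\delta\cX^2+\cF\cX+\cF^2$. The result follows if
$\delta_0$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}
We take $c$ so small that $\sqrt\e K\le\delta_0/2$.

\emph{Step 1: a bound for $V$ independent of $K$.} We remove the term $\bD^*(w\sM)$ from
\eqref{slow}. Let
\[
\sigma=(1-\Delta)^{-1}(\e q+\dv\beta),\qquad\varphi=(\sigma+\beta\cdot v)\sM .
\]
Then $\|\sigma\|_{L^\infty H^3}+[\nabla\varphi]_3\lesssim\e K$. Moreover,
\[
\partial_t\sigma=-(1-\Delta)^{-1}\dv\beta,\qquad\A\varphi=\beta\sM,\qquad
v\cdot\nabla\varphi=\A^*\cdot\nabla\varphi+\dv\beta\,\sM .
\]
As $\partial_t\beta$ and $\langle\nabla\varphi\rangle$ are gradients, we obtain
\[
\bL(0,\varphi)=\bD^*(m\sM+\nabla\varphi-u\varphi)
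-\big(0,\dv\Delta(1-\Delta)^{-1}\beta\,\sM\big).
\]
Subtract this from \eqref{slow}. By Lemmas \ref{LE} and \ref{Lbeta}, the following are
all $O(\e K^2)$: the norms of $w-m$, $\nabla\varphi$ and $u\varphi$ in $L^2H^3$, that of
$\Delta(1-\Delta)^{-1}\beta$ in $L^2H^4$, and that of $(\rho^{-1}-1)\dr$ in
$L^1H^3\cap L^2H^3$. So on every $I\subset[0,T']$,
\begin{equation}\label{res1}
\|\bL(V,f-\varphi)\|_{Y^k(I)}\lesssim\e K^2,\qquad k=2,3 .
\end{equation}
For $\bz=(V,f-\varphi)$ we have $\|\Lambda_3\|_{L^2(0,T')}\lesssim1$ by \eqref{boot}. Cut
$[0,T']$ into intervals on which this norm is at most $\delta_0/2$. Their number is
bounded in terms of $R$ and $\gamma$. Applying Proposition \ref{Plin} with $k=3$ on each
in turn gives
\begin{equation}\label{V3}
\|(V,f-\varphi)\|_{X^3([0,T'])}\lesssim1 .
\end{equation}
In particular $\|\Lambda_2\|_{L^2(0,T')}\lesssim1$.

\emph{Step 2: the displaced limit solution.} Let $\Psi(t,x)=x-\beta(t,x)$ and, for a
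vector field $\phi$, let $(\Psi^*\phi)_i=\partial_i\Psi_j\,\phi_j\circ\Psi$. For small $c$
the norm $\|\nabla\beta\|_{W^{1,\infty}}$ is small. The maps $x-s\beta$, $0\le s\le1$, are
then diffeomorphisms, and composition with them is uniformly bounded on $H^2$. Writing
$\phi\circ\Psi-\phi=-\int_0^1\beta\cdot(\nabla\phi)(x-s\beta)\,{\rm d}s$, we get
\begin{equation}\label{comp}
\|\phi\circ\Psi-\phi\|_{H^2}+\|\Psi^*\phi-\phi\|_{H^2}
\lesssim\|\nabla\beta\|_{H^2}\|\phi\|_{H^3}.
\end{equation}
Let $J_{ij}=\partial_i\Psi_j$. The chain rule gives the identity
\[
\partial_t\Psi^*\bar u+\curl(\Psi^*\bar u)\times u
=J\big[(\partial_t\bar u)\circ\Psi+(\curl\bar u)\circ\Psi\times(\partial_t+u\cdot\nabla)\Psi\big]
+\nabla(\partial_t\Psi\cdot\bar u\circ\Psi).
\]
By \eqref{I}, $\partial_t\bar u+\curl\bar u\times\bar u-\bar\dr$ is a gradient, and
$\Psi^*$ maps gradients to gradients. Hence $\tilde u=\PP\Psi^*\bar u$ satisfies
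\begin{equation}\label{res2}
\bL(\tilde u,\bar f)=-\bD^*\big[(\tilde u-\bar u)\sM+(u-\bar u)\bar f\big]+(\PP h,0),
\end{equation}
where
\[
h=\Psi^*\bar\dr-\bar\dr+J[(\curl\bar u)\circ\Psi\times\mathfrak e],\qquad
\mathfrak e=V+\zeta-u\cdot\nabla\beta-\bar u\circ\Psi .
\]

\emph{Step 3: the error equation.} The term $w\bar f$ is still present in \eqref{res2}. To
remove it, let $\cR=\cR_{1/\e^2}$ and $\Phi=\beta\,\cR\bar f$, and define
\[
\bz=(Z,g)=(V,f-\varphi)-(\tilde u,\bar f)-\bD^*\Phi .
\]
Thus
\begin{equation}\label{dec}
V-\bar u=Z+\vartheta,\quad\vartheta:=\tilde u-\bar u-\PP(\bar a\beta),\qquad
f-\bar f=g+\varphi+\A^*\cdot\Phi .
\end{equation}
The function $\Theta:=(\partial_t+\N)\bar f=\bar u\cdot\A^*(\sM+\bar f)-v\cdot\nabla\bar f$
satisfies
\begin{equation}\label{Theta}
\|\Theta\|_{H^2}+\|\bar f\|_{H^3_+}\lesssim1+\|\bD(\bar u,\bar f)\|_{H^3}.
\end{equation}
By \eqref{comp}, \eqref{Theta}, \eqref{coer} and Lemma \ref{Lbeta},
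\begin{equation}\label{small}
[\tilde u-\bar u]_2+[\vartheta]_2+\|\Phi\|_{L^2H^3_+}+\|\beta\cR\Theta\|_{L^2H^2}
+\|\partial_t\beta\,(1-\cR)\bar f\|_{L^2H^2}\lesssim\e K .
\end{equation}
By \eqref{Y} and \eqref{Ta},
$\|(\bL-\bL_0)\bD^*\Phi\|_{Y^2}\lesssim K\|\bD^*\Phi\|_{L^2H^3}\lesssim\e K^2$. So
\eqref{LD} gives
\[
\|\bL\bD^*\Phi-\bD^*(\partial_t\beta\,\bar f)\|_{Y^2}\lesssim\e K^2 .
\]
Combine this with \eqref{res1} and \eqref{res2}. Since
$u-\bar u=Z+\vartheta+\zeta+\partial_t\beta$, the terms $\partial_t\beta\,\bar f$ cancel,
and
\[
\|\bL\bz\|_{Y^2(I)}\lesssim\e K^2+\|(Z+\vartheta+\zeta)\bar f\|_{L^2H^2}
+\|h\|_{L^1H^2\cap L^2H^2}.
\]
We have $\|Z\bar f\|_{H^2}\lesssim\|\nabla\bar f\|_{H^1}\|Z\|_{H^2}$ and
$\|(\vartheta+\zeta)\bar f\|_{L^2H^2}\lesssim\e K^2$. Also
\[
\|h\|_{H^2}\lesssim\|\nabla\beta\|_{H^2}\|\bar\dr\|_{H^3}
+\|\nabla\bar u\|_{H^2}\|\nabla\mathfrak e\|_{H^1},
\]
with $\|\bar\dr\|_{L^2H^3}\lesssim1$ and $[\nabla(\mathfrak e-Z)]_1\lesssim\e K^2$.
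Therefore
\[
\|\bL\bz\|_{Y^2(I)}\lesssim\e K^2+\|\nabla(\bar u,\bar f)\|_{L^2(I;H^2)}\|\bz\|_{X^2(I)} .
\]
As $\beta(0)=0$, we have $\|\bz(0)\|_{H^2}\lesssim\eta+\e K$. Cut $[0,T']$ into a bounded
number of intervals on which $\Lambda_2+\|\nabla(\bar u,\bar f)\|_{H^2}$ is small in
$L^2$. Proposition \ref{Plin} with $k=2$ then yields
\begin{equation}\label{err}
\|\bz\|_{X^2([0,T'])}\lesssim\eta+\e K^2 .
\end{equation}
With \eqref{dec} and \eqref{small}, this proves \eqref{Tc} on $[0,T']$.

\emph{Step 4: closing the bootstrap.} By \eqref{prod}, \eqref{Tc} and \eqref{V3},
\[
\|V-\bar u\|_{L^2W^{1,\infty}}^2\lesssim
\|\nabla(V-\bar u)\|_{L^2H^1}\|\nabla(V-\bar u)\|_{L^2H^2}\lesssim\eta+\e K^2,
\]
and $\|f-\bar f\|_{L^2L^\infty}\lesssim\eta+\e K^2$. With \eqref{Ta} and \eqref{Tb}, we
obtain
\[
\e\|q\|_{L^\infty H^3}\le C\e K,\qquad
\|\Lambda\|_{L^2}\le C_*R+CK\sqrt{\e|\log\e|}+C(\eta+\e K^2)^{1/2}.
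\]
If $c$ is small, these are at most $c_0/2$ and $C_*R+1$. Since \eqref{boot} holds for
small $T'$, continuity and the continuation criterion show that the solution exists on
$[0,T)$ and that \eqref{boot} holds for all $T'<T$. This proves \eqref{Ta}--\eqref{Tc}
and \eqref{Te}.

\emph{Step 5: proof of \eqref{Td}.} By \eqref{dec}, \eqref{err} and Lemma \ref{Lbeta},
\[
\|(f-\bar f)(t)\|_{H^2}\lesssim\eta+\e K^2+\lambda
+\|\nabla\beta(t)\|_{H^1}\|\bar f(t)\|_{H^2_+}.
\]
Write $\bar f=e^{-t(\N+1)}\bar f_0+y$. Then $(\partial_t+\N+1)y=\Theta+\bar f$, so
$\ddt\|y\|_{H^2_+}^2+\|y\|_{H^2_+}^2\le\|\Theta+\bar f\|_{H^2}^2$. By \eqref{Theta},
\[
\|\bar f(t)\|_{H^2_+}\lesssim1+\min\{t^{-1/2},\|\A\bar f_0\|_{H^2}\}.
\]
Duhamel's formula for \eqref{sym} and Lemma \ref{LE} give
$\|(q,m)(t)\|_{H^2}\lesssim\|(r,w)(t)\|_{H^2}\lesssim K_0+K\sqrt t$. By \eqref{beta} and
\eqref{divb},
\[
\|\nabla\beta(t)\|_{H^1}\lesssim\min\{t,\e\}(K_0+K\sqrt t).
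\]
We also have $\|\nabla\beta(t)\|_{H^1}\lesssim\e K$. The product
$\|\nabla\beta\|_{H^1}\|\bar f\|_{H^2_+}$ is therefore at most
$C\e K+CK_0\min\{\sqrt\e,\e\|\A\bar f_0\|_{H^2}\}$. \qed

\subsection{Proof of Theorem \ref{Th2}}
Assume (i). By Proposition \ref{Pdiss}, Theorem \ref{Th1} applies with $T=\infty$ and
$\eta=0$ for all small $\e$. This gives (ii) and all the convergence statements, since
$\lambda\to0$ by dominated convergence.

Assume (ii), with bound $B$, and let $T^*$ be the lifespan of $(\bar u,\bar f)$. For each
$T<T^*$, Theorem \ref{Th1} shows that $(\PP u,f)\to(\bar u,\bar f)$ in $H^2$ on $[0,T)$.
By weak lower semicontinuity, $\|(\bar u,\bar f)(t)\|_{H^3}\le B$ for all $t<T^*$. Hence
$T^*=\infty$, and (i) holds. \qed

\section{Optimality of the rate and of the acoustic size}

\subsection{Proof of Theorem \ref{Th3}(i)}
By Theorem \ref{Th1}, the solutions are bounded in $H^3$ on a fixed time interval. Let
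$(q_L,w_L)(s)=e^{-s\cW}(q_0,\QQ u_0)$. Fix $\tau>0$ and consider $t\le\e\tau$. By
\eqref{sym}, $w(t)=w_L(t/\e)+O(\e)$ in $L^2$.

The functions $V,a,b,\Gamma$ and their counterparts for \eqref{I} have time derivatives
bounded in $H^2$. So they stay within $O(\e)$ in $H^2$ of their common initial values. We
use the equation for $V$ and the equation $\partial_tb+\nabla a+\dv\Gamma=-\dr$, and
subtract their counterparts. With $Q(\tau)=\int_0^\tau w_L\,{\rm d}s$, we get in $L^2$
\begin{align*}
(b-\bar b)(\e\tau)&=\e(1+a_0)Q(\tau)+O(\e^2),\\
(V-\bar u)(\e\tau)&=-\e\,\PP\big(\curl u_0\times Q(\tau)+a_0Q(\tau)\big)+O(\e^2).
\end{align*}
Since $Q'(0)=\QQ u_0$, the claim about $\PP u$ follows by taking $\tau$ small.

Suppose that $(1+a_0)Q(\tau)=0$ for all $\tau>0$. As $a_0$ vanishes at infinity, all the
$w_L(s)$, $s>0$, are supported in one ball. By the Riemann--Lebesgue lemma,
$w_L(s)\rightharpoonup0$ in $H^1$ and
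$\|w_L(s)\|_{L^2}^2\to\frac12\|(q_0,\QQ u_0)\|_{L^2}^2$ as $s\to\infty$. Rellich's theorem
then forces $(q_0,\QQ u_0)=0$. Since $\|b-\bar b\|_{L^2}\le\|f-\bar f\|_{L^2}$, the claim
about $f$ follows. \qed

\begin{rem}
The condition for $\PP u$ holds if $f_0=0$, $0\ne\PP u_0\in C_c^\infty$, and $\QQ u_0$ is
a nonzero constant on the support of $\PP u_0$. Such data can be arbitrarily small.
\end{rem}

\subsection{Proof of Theorem \ref{Th3}(ii)}
We use an almost planar sound wave of width $\e^{-1/2}$, as in Knapp's example, which
steepens before it disperses.

Take $0\ne\psi_0\in C_c^\infty(\R)$, and $\chi\in C_c^\infty(\R^2;[0,1])$ equal to $1$ on
the unit disc. Let $\phi(\tau,z,y)$ solve the Burgers equation
\[
\partial_\tau\phi+(1+\theta)\phi\,\partial_z\phi=0,\qquad\phi(0,z,y)=\psi_0'(z)\chi(y).
\]
It is smooth up to a finite time $\tau_*$, at which
$\|\partial_z\phi\|_{L^\infty_z}$ blows up for $|y|\le1$. For these $y$ the solution does
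not depend on $y$, and its $L^2_z$ norm is conserved. By interpolation,
\begin{equation}\label{burg}
\|\partial_z^3\phi(\tau)\|_{L^2(\R^3)}\to\infty\qquad\text{as }\tau\uparrow\tau_* .
\end{equation}
The mean of $\phi$ in $z$ stays zero, so $\psi=\int_{-\infty}^z\phi$ has compact support.

Let $A=\min\{\e^{-1/4},(K_\e\sqrt\e)^{1/2}\}\to\infty$ and $\mathcal K=A\e^{-1/2}$. With
$x=(x_1,x')$, define
\[
U^\sharp=(r^\sharp,u^\sharp)
=A\big(\phi,\ \phi,\ \sqrt\e\nabla_y\psi\big)(At,\ x_1-t/\e,\ \sqrt\e x'),\qquad
(\rho^\sharp)^\theta=1+\theta\e r^\sharp .
\]
We take $(\rho^\sharp,u^\sharp)|_{t=0}$ and $f_0=0$ as data. Then $u_0$ is a gradient, and
$\|(q_0,u_0)\|_{H^3}\sim\mathcal K=o(K_\e)$.

Suppose that, along a sequence $\e\to0$, $\|(q,u,f)(t)\|_{H^3}\le B\mathcal K$ for
$t<\min\{1,T_\e\}$. Since $\e\mathcal K\to0$, we have $\rho\to1$ uniformly, and so
$T_\e\ge1$. Fix $\tau<\tau_*$ and consider $t\le\tau/A$. Constants may now depend on
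$\tau$ and $B$. In the residual
\[
(e_1,e_2)=\partial_tU^\sharp+\e^{-1}\cW U^\sharp+B_j(U^\sharp)\partial_jU^\sharp,
\]
the terms of orders $A/\e$, $A/\sqrt\e$ and $A^2$ cancel. What remains is
$O(A+A^2\sqrt\e)=O(A)$, on a set of measure $O(1/\e)$. Hence
$\|(e_1,e_2)\|_{L^2}\lesssim\mathcal K$.

Put $\tilde u=u-u^\sharp$ and
$\tilde P=P(\rho)-P(\rho^\sharp)-P'(\rho^\sharp)(\rho-\rho^\sharp)$. The relative energy
\cite{Df}
\[
\mathcal H=\int\Big(\frac12\rho|\tilde u|^2+\frac{\tilde P}{(\gamma-1)\e^2}\Big){\rm d}x
\]
vanishes at $t=0$ and satisfies
\[
\mathcal H'=\int\Big(-\rho\,\tilde u\otimes\tilde u:\nabla u^\sharp
-\frac{\tilde P}{\e^2}\dv u^\sharp+\tilde u\cdot(\dr-\rho e_2)
-\frac{\rho-\rho^\sharp}{\e}(\rho^\sharp)^\theta e_1\Big){\rm d}x .
\]
Since $1+a\ge0$, we have $\tilde u\cdot\dr\le\tilde u\cdot(b-u^\sharp-au^\sharp)$. Also
$\partial_ta=-\dv b$ gives $\|a\|_{L^2}\lesssim\mathcal K/A$, while
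$\|u^\sharp\|_{W^{1,\infty}}\lesssim A$. Therefore
$\mathcal H'\lesssim A\mathcal H+\mathcal K\mathcal H^{1/2}$, and
$\mathcal H(\tau/A)^{1/2}\lesssim\mathcal K/A$.

Consequently the functions
\[
(z,y)\mapsto A^{-1}u_1\big(\tau/A,\ z+\tau/(A\e),\ y/\sqrt\e\big)
\]
converge to $\phi(\tau)$ in $L^2(\R^3)$. Their third derivatives in $z$ have $L^2$ norm at
most $B$. Thus $\|\partial_z^3\phi(\tau)\|_{L^2}\le B$ for every $\tau<\tau_*$, which
contradicts \eqref{burg}. \qed

\end{document}
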